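# Mal'cev products and largest pseudovarieties beyond bands and DA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kufleitner and Weil proved that, along the band hierarchy, passing to the largest subpseudovariety of $\mathbf{DA}$ with prescribed bands turns Mal'cev products with left zero semigroups into Mal'cev products with reverse definite semigroups, and dually. We show that this passage preserves the Mal'cev product of *any* two pseudovarieties of bands. The same holds for any two pseudovarieties of orthogroups, with $\mathbf{DO}$ in place of $\mathbf{DA}$. In $\mathbf{DS}$ we classify the completely simple left factors for which the product is always preserved. We also show that the original formula holds in an ambient pseudovariety $\mathbf W$ if and only if $\mathbf W\subseteq\mathbf{EDA}$, and that intersection with $\mathbf{CR}$ does not preserve joins in $\mathbf{DS}$.

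## 1. Introduction

All semigroups are finite, except free ones. We use the following pseudovarieties.

- $\mathbf S$, $\mathbf G$, $\mathbf B$, $\mathbf{SL}$: all semigroups, groups, bands and semilattices.
- $\mathbf{LZ}$, $\mathbf{RZ}$, $\mathbf{RB}$: left zero semigroups, right zero semigroups and rectangular bands.
- $\mathbf K=[\![x^\omega y=x^\omega]\!]$ and its dual $\mathbf D$.
- $\mathbf{CR}$, $\mathbf{CS}$: completely regular and completely simple semigroups.
- $\mathbf{DS}$, $\mathbf{DO}$, $\mathbf{DA}$: semigroups whose regular $\mathcal J$-classes are respectively subsemigroups, rectangular groups and rectangular bands.
- $\mathbf{OG}=\mathbf{DO}\cap\mathbf{CR}$: orthogroups.
- $\mathbf{EV}$: semigroups whose idempotents generate a member of $\mathbf V$.

We write $\circ$ for the Mal'cev product. Thus $S\in\mathbf X\circ\mathbf Y$ if there are onto morphisms $\alpha:R\to S$ and $\beta:R\to T$ such that $T\in\mathbf Y$ and $\beta^{-1}(t)\in\mathbf X$ for each idempotent $t$. We call $(\alpha,\beta)$ a *witness*, and the preimages of idempotents its *fibres*.

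### Known results

Put $\mathbf{BR}_1=\mathbf{BL}_1=\mathbf{SL}$, $\mathbf{BR}_{m+1}=\mathbf{LZ}\circ\mathbf{BL}_m$ and $\mathbf{BL}_{m+1}=\mathbf{RZ}\circ\mathbf{BR}_m$. Trotter and Weil [TW] showed that for each pseudovariety $\mathbf Y\subseteq\mathbf B$ there is a largest $\mathbf Y^\uparrow\subseteq\mathbf{DA}$ with $\mathbf Y^\uparrow\cap\mathbf B=\mathbf Y$. One has $\mathbf{LZ}^\uparrow=\mathbf K$ and $\mathbf{RZ}^\uparrow=\mathbf D$. The main theorem of Kufleitner and Weil [KW] is
$$(\mathbf{LZ}\circ\mathbf{BL}_m)^\uparrow=\mathbf K\circ\mathbf{BL}_m^\uparrow,\qquad(\mathbf{RZ}\circ\mathbf{BR}_m)^\uparrow=\mathbf D\circ\mathbf{BR}_m^\uparrow.\tag{KW}$$

Reilly and Zhang [RZ1] proved that $\mathbf V\mapsto\mathbf V\cap\mathbf B$ is a complete endomorphism of the lattice of all pseudovarieties. Hence every pseudovariety $\mathbf W$ has a largest subpseudovariety $\mathbf Y^{\mathbf W}$ whose bands lie in $\mathbf Y$. Membership problems and bases for such classes are treated in [RZ2], and for completely regular varieties in [P]. Further complete endomorphisms are constructed in [PT].

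Later work on these hierarchies concerns joins [KL], locality [CE], word problems [KWä] and join irreducibility [LRS]. To my knowledge, (KW) remains the strongest result on the compatibility of $\uparrow$ with Mal'cev products.

### New results

A **tower** is a completely regular semigroup whose $\mathcal J$-classes form a chain. A *tower of $S$* is a subsemigroup of $S$ that is a tower. For any pseudovariety $\mathbf V$, define
$$\mathbf V^\uparrow=\{S\in\mathbf{DS}:\text{every tower of }S\text{ lies in }\mathbf V\}.$$
This is a pseudovariety (Lemma 2), and it is decidable whenever $\mathbf V$ is.

Call $\mathbf Y\subseteq\mathbf{CR}$ **tower-determined** if $\mathbf Y^\uparrow\cap\mathbf{CR}=\mathbf Y$. In that case $\mathbf Y^\uparrow$ is clearly the largest pseudovariety $\mathbf V\subseteq\mathbf{DS}$ with $\mathbf V\cap\mathbf{CR}=\mathbf Y$.

**Theorem A.** *Every pseudovariety of orthogroups is tower-determined. For all pseudovarieties $\mathbf X,\mathbf Y\subseteq\mathbf{OG}$,*
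$$\big((\mathbf X\circ\mathbf Y)\cap\mathbf{OG}\big)^\uparrow=(\mathbf X^\uparrow\circ\mathbf Y^\uparrow)\cap\mathbf{DO}.$$

We have $\mathbf B^\uparrow=\mathbf{DA}$ and $\mathbf{OG}^\uparrow=\mathbf{DO}$. So on band pseudovarieties our $\uparrow$ is that of Trotter and Weil, and
$$(\mathbf X\circ\mathbf Y)^\uparrow=(\mathbf X^\uparrow\circ\mathbf Y^\uparrow)\cap\mathbf{DA}\qquad\text{for all }\mathbf X,\mathbf Y\subseteq\mathbf B.$$

A group pseudovariety $\mathbf H$ is *Fitting* if a product of two normal subgroups in $\mathbf H$ always lies in $\mathbf H$. Let $\mathbf{CS}(\mathbf H)$ consist of the completely simple semigroups whose subgroups lie in $\mathbf H$. Call a pseudovariety **radical** if it is one of
$$\mathbf H,\quad\mathbf H\vee\mathbf{LZ},\quad\mathbf H\vee\mathbf{RZ},\quad\mathbf{CS}(\mathbf H),\qquad\text{with }\mathbf H\text{ Fitting}.$$

**Theorem B.** *For a pseudovariety $\mathbf X\subseteq\mathbf{CS}$ the following are equivalent.*

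1. *$\mathbf X$ is radical.*
2. *$(\mathbf X\circ\mathbf Y)^\uparrow=\mathbf X^\uparrow\circ\mathbf Y^\uparrow$ for every pseudovariety $\mathbf Y\subseteq\mathbf{CR}$.*
3. *This equality holds for every tower-determined $\mathbf Y$.*

*If $\mathbf X$ is radical and $\mathbf Y$ is tower-determined, then $(\mathbf X\circ\mathbf Y)\cap\mathbf{CR}$ is tower-determined.*

In particular,
$$(\mathbf{LZ}\circ\mathbf Y)^\uparrow=\mathbf K\circ\mathbf Y^\uparrow,\qquad(\mathbf{RZ}\circ\mathbf Y)^\uparrow=\mathbf D\circ\mathbf Y^\uparrow$$
for each of the continuum many pseudovarieties $\mathbf Y\subseteq\mathbf{CR}$. Formula (KW) is the case $\mathbf Y=\mathbf{BL}_m$, respectively $\mathbf Y=\mathbf{BR}_m$. Our proof uses neither (KW) nor the classification of band varieties.

The next theorem gives the exact range of the original formula.

**Theorem C.** *For a pseudovariety $\mathbf W$ the following are equivalent.*

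1. *$\mathbf W\subseteq\mathbf{EDA}$.*
2. *$(\mathbf{LZ}\circ\mathbf Y)^{\mathbf W}=\mathbf W\cap(\mathbf K\circ\mathbf Y^{\mathbf W})$ for every pseudovariety $\mathbf Y\subseteq\mathbf B$.*
3. *This equality holds for $\mathbf Y=\mathbf{BL}_2$.*

*Moreover, no pseudovariety $\mathbf Z$ satisfies $\mathbf{BR}_3^{\mathbf S}=\mathbf Z\circ\mathbf{BL}_2^{\mathbf S}$.*

Finally, largest pseudovarieties need not exist in $\mathbf{DS}$ without a hypothesis on $\mathbf Y$.

**Theorem D.** *There are pseudovarieties $\mathbf V_1,\mathbf V_2\subseteq\mathbf{DS}$ with*
$$\mathbf V_1\cap\mathbf{CR}=\mathbf V_2\cap\mathbf{CR}\ne(\mathbf V_1\vee\mathbf V_2)\cap\mathbf{CR}.$$

**Credit.** The congruences in Section 4 come from the semilocal theory of Krohn, Rhodes and Tilson [KRT]; see also [HW]. Towers give a structural form to the substitutions used in [TW] and [KW]. Section 3 uses the classical factorization of words from the theory of free bands. In view of [PT], I claim no priority for the mere existence of a largest pseudovariety with prescribed orthogroups.

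## 2. Towers

Write $\operatorname{Min}(S)$ for the minimal ideal of $S$. We use the following standard facts; see [RS].

**(F1)** An onto morphism $\alpha:R\to S$ maps $\operatorname{Min}(R)$ onto $\operatorname{Min}(S)$. An idempotent $e\in\operatorname{Min}(S)$ has an idempotent preimage $f\in\operatorname{Min}(R)$, and the group $fRf$ maps onto the group $eSe$. Every subgroup, left zero subsemigroup, right zero subsemigroup or two-element subsemilattice of $S$ is the image of a subsemigroup of the same kind.

**(F2)** Consequently, a two-element band in $\mathbf X\circ\mathbf Y$ lies in $\mathbf X$ or in $\mathbf Y$. Also, let $(\alpha,\beta)$ be a witness, let $\tilde G$ be a subgroup of $R$, and put $G=\alpha(\tilde G)$. Then $M=\alpha(\ker\beta|_{\tilde G})$ is normal in $G$, with $M\in\mathbf X$ and $G/M\in\mathbf Y$.

**(F3)** If $S$ has no two-element subsemilattice, then $\operatorname{Min}(S)$ is its only regular $\mathcal J$-class.

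**(F4)** Let $J$ be a regular $\mathcal J$-class of $S\in\mathbf{DS}$. Then $S_J=\{s:s\ge_{\mathcal J}J\}$ is a subsemigroup with minimal ideal $J$, and its complement is empty or an ideal. In particular, the union of a chain of regular $\mathcal J$-classes is a tower.

**(F5)** If moreover $J$ is a rectangular group and $e\in J$ is idempotent, then $s\mapsto ese$ is a morphism from $S_J$ onto the group $eJe$. It is an isomorphism on each maximal subgroup of $J$.

In a completely regular semigroup, $s\le_{\mathcal J}t$ is equivalent to $(sts)^\omega=s^\omega$. Hence subsemigroups and quotients of towers are towers. If $C$ is a tower of $S$, then so is $C\cup\operatorname{Min}(S)$.

**Lemma 1.** *If $\alpha:R\to C$ is onto and $C$ is a tower, then some tower of $R$ maps onto $C$.*

*Proof.* Use induction on the number of $\mathcal J$-classes of $C$. If there is only one, take $\operatorname{Min}(R)$.

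Otherwise $C\setminus\operatorname{Min}(C)$ is a tower. By induction it is the image of a tower $C_0$ of $R$. The subsemigroup $R'=C_0\cup\alpha^{-1}(\operatorname{Min}(C))$ maps onto $C$. By (F1), so does the tower $C_0\cup\operatorname{Min}(R')$. ∎

**Lemma 2.** *The class $\widehat{\mathbf V}$ of all semigroups whose towers lie in $\mathbf V$ is a pseudovariety. Hence so is $\mathbf V^\uparrow=\widehat{\mathbf V}\cap\mathbf{DS}$.*

*Proof.* Closure under subsemigroups is clear, and closure under quotients follows from Lemma 1. A tower of $S_1\times S_2$ embeds in the product of its two projections, which are towers. ∎

The operator $\uparrow$ preserves intersections, and a tower lies in $\mathbf V^\uparrow$ if and only if it lies in $\mathbf V$. By (F3), $\mathbf{LZ}^\uparrow=\mathbf K$ and $\mathbf{RZ}^\uparrow=\mathbf D$.

**Lemma 3.** *For all $\mathbf X,\mathbf Y$ we have $(\mathbf X^\uparrow\circ\mathbf Y^\uparrow)\cap\mathbf{DS}\subseteq(\mathbf X\circ\mathbf Y)^\uparrow$. If $\mathbf X\subseteq\mathbf{CS}$, then $\mathbf X^\uparrow\circ\mathbf Y^\uparrow\subseteq\mathbf{DS}$.*

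*Proof.* Let $C\in\mathbf X^\uparrow\circ\mathbf Y^\uparrow$ be a tower. By Lemma 1, it has a witness in which $R$ is a tower. Then $T$ and the fibres are towers, so they lie in $\mathbf Y$ and $\mathbf X$ respectively. Thus $C\in\mathbf X\circ\mathbf Y$, which proves the first claim.

The pseudovariety $\mathbf{DS}$ is defined by $((xy)^\omega(yx)^\omega(xy)^\omega)^\omega=(xy)^\omega$. In the semigroup $R$ of any witness for $\mathbf X^\uparrow\circ\mathbf Y^\uparrow$, the two sides evaluate to comparable idempotents in one fibre. If $\mathbf X\subseteq\mathbf{CS}$, the fibre has no two-element subsemilattice, so they are equal. ∎

## 3. Orthogroups are determined by their towers

**Proposition 4.** *Every orthogroup lies in the pseudovariety generated by its towers. Hence every $\mathbf Y\subseteq\mathbf{OG}$ is tower-determined.*

*Proof.* A finitely generated pseudovariety is defined by ordinary identities. So it suffices to prove that if all towers of an orthogroup $S$ satisfy an identity $u=v$, then $S$ does. We use induction on the number $n$ of letters in $uv$, for all $S$ simultaneously.

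The case $n=1$ holds because each element generates a group. If $u$ and $v$ have different sets of letters, then $S$ has no two-element subsemilattice. By (F3), $S$ is then itself a tower.

So assume that $u$ and $v$ have the same $n\ge2$ letters, and let $\varphi$ be an evaluation in $S$. The elements $\varphi(u),\varphi(v)$ lie in one $\mathcal J$-class $J=I\times G\times\Lambda$, and all letters evaluate into $S_J$. Since $G$ satisfies $u=v$, (F5) shows that their $G$-coordinates agree. By symmetry, it remains to compare their $I$-coordinates.

The semigroup $S_J$ acts on the left on the set $I$ of $\mathcal R$-classes of $J$. Let $\psi:S_J\to L$ be the resulting morphism onto a semigroup of maps of $I$. Each element of $J$ acts as the constant map onto its own $I$-coordinate. So we must show that $\psi\varphi(u)=\psi\varphi(v)$.

The semigroup $L$ is an orthogroup, and $\operatorname{Min}(L)$ consists of all constant maps. The towers of $L$ satisfy $u=v$ by Lemma 1. If $L=\operatorname{Min}(L)$, we are done.

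Otherwise $L$ has a nonconstant idempotent. Together with the constants onto two of its fixed points, it forms a two-element left zero semigroup with an identity adjoined. This tower satisfies $u=v$, so the letters make their first appearances in the same order in $u$ and in $v$. Let $a$ be the last to appear, and factor at its first occurrence:
$$u=u_0au_1,\qquad v=v_0av_1.$$

Let $C$ be a tower of $L$. The tower $C\cup\operatorname{Min}(L)$ satisfies $u=v$. Evaluate $a$ as the constant onto $i\in I$, and the other letters arbitrarily in $C$. We find that the values of $u_0$ and $v_0$ agree at $i$. Since $i$ is arbitrary, $C$ satisfies $u_0=v_0$. By induction, so does $L$.

Finally, $\varphi(u_0a)$ and $\varphi(v_0a)$ lie in $J$, so they act as constants. Therefore
$$\psi\varphi(u)=\psi\varphi(u_0a)=\psi\varphi(v_0a)=\psi\varphi(v).$$

For the last claim, every member of $\mathbf Y^\uparrow\cap\mathbf{CR}$ is an orthogroup whose towers lie in $\mathbf Y$. ∎

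## 4. The main construction

**Proposition 5.** *Let $\mathbf X,\mathbf Y$ be pseudovarieties such that $\mathbf{SL}\subseteq\mathbf Y$ or $\mathbf{SL}\not\subseteq\mathbf X$. Let $S\in(\mathbf X\circ\mathbf Y)^\uparrow$. Assume that*

*(a) $S\in\mathbf{DO}$, or (b) $\mathbf X$ is radical.*

*Then there is a morphism from $S$ onto a member of $\mathbf Y^\uparrow$ whose fibres lie in $\mathbf X^\uparrow$.*

*Proof.* Fix a regular $\mathcal J$-class $J$ and an idempotent $e\in J$. Put $G=eJe$.

In case (a), let $N$ be the least normal subgroup of $G$ with $G/N\in\mathbf Y$. The group $G$ is a tower, so $G\in\mathbf X\circ\mathbf Y$, and (F2) gives $N\in\mathbf X$. In case (b), let $N$ be the largest normal subgroup of $G$ lying in $\mathbf X$.

Since $J$ is an ideal of $S_J$, the following are congruences on $S_J$:
$$\begin{aligned}
s\mathrel{\sigma_\ell}t&\iff sx\mathrel{\mathcal R}tx&&\text{for all }x\in J,\\
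s\mathrel{\sigma_r}t&\iff xs\mathrel{\mathcal L}xt&&\text{for all }x\in J,\\
s\mathrel\gamma t&\iff(exsye)N=(extye)N&&\text{for all }x,y\in J.
\end{aligned}$$
Define $\theta_J$ by starting from $\gamma$, intersecting with $\sigma_\ell$ if $\mathbf{LZ}\not\subseteq\mathbf X$, and intersecting with $\sigma_r$ if $\mathbf{RZ}\not\subseteq\mathbf X$.

**Step 1: $S_J/\theta_J\in\mathbf Y^\uparrow$.** By Lemma 1, it suffices to show that $C/\theta_J\in\mathbf Y$ for each tower $C$ of $S_J$. Replacing $C$ by $C\cup J$, assume that $\operatorname{Min}(C)=J$. Take a witness $\alpha:R\to C$, $\beta:R\to T$ for $C\in\mathbf X\circ\mathbf Y$. We treat each congruence in the intersection separately.

Suppose that $\mathbf{LZ}\not\subseteq\mathbf X$, and let $\beta(r)=\beta(r')$. Given $x\in J$, choose a preimage $k\in\operatorname{Min}(R)$. The idempotents $(rk)^\omega$ and $(r'k)^\omega$ are $\mathcal L$-related and lie in one fibre. They form a left zero semigroup in $\mathbf X$, so they are equal. Hence $rk\mathrel{\mathcal R}r'k$, and so $\alpha(r)x\mathrel{\mathcal R}\alpha(r')x$. Thus $C/\sigma_\ell$ is a quotient of $T$ and lies in $\mathbf Y$. The argument for $\sigma_r$ is dual.

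In case (a), (F5) shows that $\gamma$ is the kernel of a morphism onto $G/N\in\mathbf Y$.

In case (b), choose an idempotent preimage $f\in\operatorname{Min}(R)$ of $e$. By (F2) and the maximality of $N$, we have $\alpha(\ker\beta|_{fRf})\subseteq N$. Let $\beta(r)=\beta(r')$, and let $\tilde x,\tilde y$ be preimages of $x,y\in J$. The elements $f\tilde xr\tilde yf$ and $f\tilde xr'\tilde yf$ of the group $fRf$ have the same image under $\beta$. Their images under $\alpha$ therefore agree modulo $N$. So $C/\gamma$ is a quotient of $T$.

**Step 2: a subsemigroup $C\subseteq J$ contained in one $\theta_J$-class lies in $\mathbf X$.** The semigroup $C$ is completely simple. Let $G'$ be a subgroup of $C$, with identity $e'$. Choose mutually inverse $x,y\in J$ with $xy=e$ and $yx=e'$. Then $g\mapsto xgy$ embeds $G'$ in $G$. Its image lies in $N$, because $g\mathrel\gamma e'$. Hence all subgroups of $C$ lie in $\mathbf X$.

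If $\mathbf{LZ}\not\subseteq\mathbf X$, then $C$ lies in one $\sigma_\ell$-class, and so has only one $\mathcal R$-class. The dual statement also holds. In case (b), these properties give $C\in\mathbf X$ by the definition of a radical pseudovariety. In case (a), $C$ is the direct product of a left zero semigroup, a group and a right zero semigroup, and each factor lies in $\mathbf X$.

**Step 3: the morphism.** If $S_J=S$, put $Q_J=S/\theta_J$. Otherwise let $Q_J$ be $S_J/\theta_J$ with a new zero adjoined, and send $S\setminus S_J$ to that zero. These maps give a morphism $\pi:S\to\prod_JQ_J$.

If $\mathbf{SL}\subseteq\mathbf Y$, then $\mathbf Y^\uparrow$ is closed under adjoining a zero. Otherwise neither $\mathbf X$ nor $\mathbf Y$ contains $\mathbf{SL}$. By (F2) and (F3), $S$ then has only one regular $\mathcal J$-class, and no zero is adjoined. In both cases Step 1 gives $\pi(S)\in\mathbf Y^\uparrow$.

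Elements with the same image under $\pi$ belong to the same sets $S_J$. So a tower of a fibre lies in a single regular $\mathcal J$-class $J$, and in a single $\theta_J$-class. By Step 2 it lies in $\mathbf X$. ∎

## 5. Proof of Theorem A

The first assertion is Proposition 4. The left side of the formula equals $(\mathbf X\circ\mathbf Y)^\uparrow\cap\mathbf{DO}$, which contains the right side by Lemma 3.

Conversely, let $S\in(\mathbf X\circ\mathbf Y)^\uparrow\cap\mathbf{DO}$. If $\mathbf{SL}\subseteq\mathbf Y$, apply Proposition 5. So assume that $\mathbf{SL}\not\subseteq\mathbf Y$. Then $\mathbf Y$ consists of rectangular groups.

For each regular $\mathcal J$-class $J$, let $\chi_J:S_J\to\Gamma_J$ be the morphism of (F5), followed by the map onto the largest quotient group lying in $\mathbf Y$. Call $s\in J$ *neutral* if $\chi_J(s)=1$. By (F5), this means that $s$ lies in every normal subgroup of its $\mathcal H$-class whose quotient is in $\mathbf Y$.

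**Claim.** *Let $C$ be a tower of $S$ consisting of neutral elements. If $\mathbf Y\subseteq\mathbf G$, or if $C\subseteq eSe$ for some idempotent $e$, then $C\in\mathbf X$.*

Let $C^*$ be the union of the $\mathcal J$-classes meeting $C$, together with that of $e$ in the second case. This is a tower, so it has a witness $\alpha:R\to C^*$, $\beta:R\to T$ for $\mathbf X\circ\mathbf Y$. By (F1) and (F2), each $s\in C$ has a preimage $r$ with $\beta(r)$ idempotent.

In the first case, $T$ has only one idempotent. In the second, fix an idempotent preimage $f$ of $e$. Then $\alpha(frf)=s$, and $\beta(frf)=\beta(f)$ because $T$ is a rectangular group. In both cases $C$ is contained in the image of one fibre. This proves the Claim.

We now construct a witness for $S$. Let $A$ be the underlying set of $S$, let $\eta:A^+\to S$ be evaluation, and put $n=|S|$. Let $\tau:A^+\to Q$ be the onto morphism with the following components:

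- for each regular $J$, the morphism to $\Gamma_J$ that sends letters $s\in S_J$ to $\chi_J(s)$ and all other letters to $1$;
- if $\mathbf{LZ}\subseteq\mathbf Y$, truncation to the first $n$ letters, whose image lies in $\mathbf K$;
- if $\mathbf{RZ}\subseteq\mathbf Y$, truncation to the last $n$ letters, whose image lies in $\mathbf D$.

Then $Q\in\mathbf Y^\uparrow$. We use the two projections of $\{(\eta(w),\tau(w)):w\in A^+\}$. It suffices to show that, for each idempotent $t\in Q$, every tower $C$ of $\eta(\tau^{-1}(t))$ lies in $\mathbf X$.

If $\eta(w)\in J$, then all letters of $w$ lie in $S_J$. Hence the elements of $C$ are neutral. If $\mathbf Y\subseteq\mathbf G$, the Claim finishes the proof. Otherwise we may assume by symmetry that $\mathbf{LZ}\subseteq\mathbf Y$.

The words in $\tau^{-1}(t)$ then have a common prefix of length $n$. Among the values of its $n$ nonempty prefixes, either two coincide or one is idempotent. So one of these values, say $a$, satisfies $a=ae$ for some idempotent $e$. It follows that $C\subseteq a(eS)$. Hence the subsemigroup
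$$\{(ax,xa):x\in eS,\ ax\in C\}\subseteq C\times eSe$$
projects onto $C$. Choose a tower in it that projects onto $C$, and let $C'$ be the second projection of that tower.

For a pair $(ax,xa)$ in the chosen tower, both coordinates are group elements. They therefore lie in the same $\mathcal J$-class $J$ of $S$. From $\chi_J(a)\chi_J(x)=1$ we get $\chi_J(xa)=1$. By the Claim, $C'\in\mathbf X$.

Let $C^\ell$ be the quotient of $C$ by the congruence
$$c\equiv d\iff cy=dy\text{ for all }y\in C,$$
and define $C^r$ dually. Since $C\subseteq aS$, the equality $xa=x'a$ implies $ax\equiv ax'$. So $C^\ell$ is a quotient of $C'$ and lies in $\mathbf X$.

If $c\equiv d$, then $c=dc^\omega$ and $d=cd^\omega$. In particular $c\mathrel{\mathcal R}d$, and $c=d$ as soon as $c^\omega=d^\omega$. There are now three cases.

- **$\mathbf{RZ}\subseteq\mathbf Y$.** The dual argument gives $C^r\in\mathbf X$. By the preceding observation and its dual, $C$ embeds in $C^\ell\times C^r$.
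- **$\mathbf{RZ}\subseteq\mathbf X$.** Give the set $Z$ of idempotents of $C$ the right zero multiplication. The subsemigroup $\{([c],y):cy=c\}$ of $C^\ell\times Z$ maps onto $C$ by the well-defined morphism $([c],y)\mapsto cy$.
- **Neither inclusion holds.** By (F2), $C$ has no two distinct $\mathcal R$-related idempotents. Hence $\equiv$ is trivial and $C\cong C^\ell$.

In each case $C\in\mathbf X$. ∎

## 6. Proof of Theorem B

Lemma 3 and Proposition 5(b) give (1)⇒(2), and (2)⇒(3) is trivial.

For the last assertion, apply Proposition 5 to $S\in(\mathbf X\circ\mathbf Y)^\uparrow\cap\mathbf{CR}$. The image lies in $\mathbf Y^\uparrow\cap\mathbf{CR}=\mathbf Y$. The fibres lie in $\mathbf X^\uparrow\cap\mathbf{CR}$, which equals $\mathbf X$ by (F3). So $S\in\mathbf X\circ\mathbf Y$.

For (3)⇒(1) we use a standard Rees matrix extension. Let $U\in\mathbf{DS}$, let $U^1$ be $U$ with a new identity adjoined, and let $f:U^1\to G$ be any map into a group. Put
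$$\Sigma(U,G,f)=U\sqcup J,\qquad J=U^1\times G\times U^1.$$
The multiplication extends that of $U$ by
$$u(a,g,b)=(ua,g,b),\qquad(a,g,b)u=(a,g,bu),$$
$$(a,g,b)(c,h,d)=(a,\,gf(bc)h,\,d).$$
This semigroup lies in $\mathbf{DS}$ and has minimal ideal $J$. It is completely regular if $U$ is. We always take $f(1)=1$, and identify $G$ with $\{1\}\times G\times\{1\}$.

Suppose that $\mathbf X\subseteq\mathbf{CS}$ is not radical, and put $\mathbf H=\mathbf X\cap\mathbf G$. If $\mathbf{RB}\not\subseteq\mathbf X$, then $\mathbf X$ consists of left groups or of right groups, so it is $\mathbf H$, $\mathbf H\vee\mathbf{LZ}$ or $\mathbf H\vee\mathbf{RZ}$. Hence one of the two cases below occurs. In each we find a tower-determined $\mathbf Y$ and a semigroup $S\in(\mathbf X\circ\mathbf Y)^\uparrow$ outside $\mathbf X^\uparrow\circ\mathbf Y^\uparrow$.

### Case 1: $\mathbf H$ is not Fitting

Choose $G=N_1N_2\notin\mathbf H$ with $N_1,N_2\in\mathbf H$ normal. Let $\mathbf Y$ consist of the completely regular semigroups satisfying
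$$zxz=zyz\quad\text{for all idempotents }x,y,z\text{ with }y=xy=yx\text{ and }z\le_{\mathcal J}y.\tag{$*$}$$
This is a pseudoidentity: put $x=x_1^\omega$, $y=(xx_2x)^\omega$ and $z=(x_3yx_4)^\omega$. In a member of $\mathbf{DS}$, such a triple lies in a tower. So $\mathbf Y^\uparrow$ satisfies $(*)$, and $\mathbf Y$ is tower-determined.

Let $U=\{0\}\cup\{e_g:g\in N_1\cup N_2\}$ be the semilattice in which distinct elements have product $0$. Put $f(e_g)=g$ and $f(0)=1$, and let $S=\Sigma(U,G,f)$.

Every tower of $S$ lies in some $C_g=\{e_g,0\}\cup J$. Choose $i$ with $g\in N_i$, and reduce the group coordinate of $C_g$ modulo $N_i$. The fibres of this morphism are groups in $\mathbf H$.

We check that the image satisfies $(*)$. The only nontrivial instances have $x\in\{e_g,0\}$ and $z=(a,h,b)$. Then either $y\in\{e_g,0\}$, or $y=(c,1,d)$ with $c,d\in\{e_g,0\}$. Modulo $N_i$, the map $f$ is trivial on the ideal $\{e_g,0\}$ of $U^1$. So both sides of $(*)$ equal $(a,h^2,b)$. Thus $S\in(\mathbf X\circ\mathbf Y)^\uparrow$.

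Suppose that $\alpha:R\to S$, $\beta:R\to T$ is a witness for $\mathbf X^\uparrow\circ\mathbf Y^\uparrow$. Choose an idempotent $z\in\operatorname{Min}(R)$ over $(1,1,1)$. The group $M=\ker\beta|_{zRz}$ lies in $\mathbf H$.

For $g\in N_1\cup N_2$, lift $e_g>0$ to idempotents $x>y$. Since $T$ satisfies $(*)$, the element $(zxz)(zyz)^{-1}$ lies in $M$. Its image under $\alpha$ is $g$. Hence $\alpha(M)=G$, contradicting $G\notin\mathbf H$.

### Case 2: $\mathbf{RB}\subseteq\mathbf X\ne\mathbf{CS}(\mathbf H)$

Choose a Rees matrix semigroup $P=\mathcal M(I,G,\Lambda;(p_{\lambda i}))\notin\mathbf X$ with $G\in\mathbf H$. Let $\mathbf Y$ be the pseudovariety of regular bands, that is, bands on which $\mathcal R$ and $\mathcal L$ are congruences. It contains $\mathbf{BR}_2$ and $\mathbf{BL}_2$, and it is tower-determined by Proposition 4.

Let $U=\Lambda\sqcup I\sqcup\Lambda I\sqcup\{0\}$ be the semigroup with zero generated by $\Lambda\sqcup I$, subject to
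$$\lambda\mu=\lambda,\qquad ij=j,\qquad i\lambda=0\qquad(\lambda,\mu\in\Lambda;\ i,j\in I).$$
The elements $\lambda i$ are distinct and not regular. Put $f(\lambda i)=p_{\lambda i}$, and $f=1$ elsewhere. Then $S=\Sigma(U,G,f)$ contains $P$ as $I\times G\times\Lambda$.

Every tower of $S$ lies in $I\cup\{0\}\cup J$ or in $\Lambda\cup\{0\}\cup J$. On the first of these, identify elements of $J$ with equal last coordinates. This is a congruence. Its classes are singletons or left groups over $G$, and its quotient is a band with right zero $\mathcal J$-classes. So the first tower lies in $\mathbf X\circ\mathbf{BL}_2$. Dually, the second lies in $\mathbf X\circ\mathbf{BR}_2$. Thus $S\in(\mathbf X\circ\mathbf Y)^\uparrow$.

Suppose that $\alpha:R\to S$, $\beta:R\to T$ is a witness for $\mathbf X^\uparrow\circ\mathbf Y^\uparrow$. Lift $I$ to a right zero semigroup $\{r_i\}$ and $\Lambda$ to a left zero semigroup $\{r_\lambda\}$. Lift $(1,1,1)$ to an idempotent $z\in\operatorname{Min}(R)$.

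The tower $\{\beta(r_i):i\in I\}\cup\operatorname{Min}(T)$ is a regular band. So the elements $\beta(r_iz)$ are $\mathcal R$-related to one another. They are also $\mathcal L$-related, and hence equal. Dually, the elements $\beta(zr_\lambda)$ are equal.

Since $T$ is aperiodic, $\beta$ is constant on $zRz$. Therefore all elements $r_ihr_\lambda$ with $h\in zRz$ map to one idempotent of $\operatorname{Min}(T)$. Their images under $\alpha$ form $P$. So the tower $P$ divides a fibre, and $P\in\mathbf X$. This is a contradiction. ∎

## 7. Proof of Theorem C

We use two known results.

First, define $s\sim_{\mathbf K}t$ to mean that, for each idempotent $e$, either $es=et$ or both $es,et<_{\mathcal J}e$. This is a congruence, and $S\in\mathbf K\circ\mathbf V$ if and only if $S/{\sim_{\mathbf K}}\in\mathbf V$ ([KRT]; see [HW, Corollary 4.3]).

Second, Fitz-Gerald [F] showed that a regular element that is a product of idempotents is a product of idempotents from its own $\mathcal J$-class. It is also regular in the subsemigroup generated by all idempotents.

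**(1)⇒(2).** Let $T$ be the subsemigroup generated by the idempotents of $S$. Let $s\in T$, and let $e$ be an idempotent with $es\mathrel{\mathcal J}e$ in $S$. Then $es$ and $e$ are regular in $T$ and $\mathcal R$-related in $S$, so they are $\mathcal R$-related in $T$.

Hence the congruence $\sim_{\mathbf K}$ of $S$ restricts to that of $T$. Since idempotents lift, the idempotents of $S/{\sim_{\mathbf K}}$ generate a copy of $T/{\sim_{\mathbf K}}$. This gives
$$\mathbf E(\mathbf K\circ\mathbf V)=\mathbf K\circ\mathbf{EV}\quad\text{for every }\mathbf V.$$

For $\mathbf W\subseteq\mathbf{EDA}$ and $\mathbf Y\subseteq\mathbf B$, we have $\mathbf Y^{\mathbf W}=\mathbf W\cap\mathbf E(\mathbf Y^\uparrow)$. Indeed, the bands in the right side lie in $\mathbf Y$. Conversely, if $S\in\mathbf Y^{\mathbf W}$, then $T\in\mathbf Y^{\mathbf W}\cap\mathbf{DA}\subseteq\mathbf Y^\uparrow$. By Theorem B,
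$$(\mathbf{LZ}\circ\mathbf Y)^{\mathbf W}=\mathbf W\cap\mathbf E(\mathbf K\circ\mathbf Y^\uparrow)=\mathbf W\cap\big(\mathbf K\circ\mathbf E(\mathbf Y^\uparrow)\big)=\mathbf W\cap(\mathbf K\circ\mathbf Y^{\mathbf W}).$$
The last equality holds because $S\in\mathbf W$ implies $S/{\sim_{\mathbf K}}\in\mathbf W$.

**(2)⇒(3)** is trivial.

**(3)⇒(1).** Suppose that $\mathbf W$ contains an idempotent-generated semigroup outside $\mathbf{DA}$. Some regular $\mathcal J$-class $J$ of this semigroup contains a nonidempotent. By Fitz-Gerald's theorem, there are idempotents $e,g\in J$ such that $eg\in J$ is not idempotent. Since $eg\in J$, there is an idempotent $f$ with $e\mathrel{\mathcal L}f\mathrel{\mathcal R}g$.

Let $P\in\mathbf W$ be the principal factor of $J$. Idempotents commute in each local monoid of $P$. So all bands in the pseudovariety generated by $P$ are normal, and they lie in $\mathbf{BR}_3$. Thus $P\in\mathbf{BR}_3^{\mathbf W}$.

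We have $gf=f$. Also $ge\ne f$, since otherwise $(eg)^2=efg=eg$. Hence $e\not\sim_{\mathbf K}f$ in $P$, and $P/{\sim_{\mathbf K}}$ contains a nontrivial left zero semigroup. Since $\mathbf{LZ}\not\subseteq\mathbf{BL}_2$, we get $P\notin\mathbf K\circ\mathbf{BL}_2^{\mathbf W}$. So (3) fails.

**The last assertion.** Consider the following partial maps of $\{1,\dots,5\}$, acting on the right.

| | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $u$ | 2 | 2 | 3 | – | – |
| $v$ | 3 | 2 | 3 | – | – |
| $u'$ | – | 4 | – | 4 | 5 |
| $v'$ | – | – | 5 | 4 | 5 |

Let $S$ consist of these four maps and of all partial maps of rank at most one whose domain does not contain both $2$ and $3$. Direct inspection shows that $S$ is an aperiodic semigroup, and that $\{u,v\}$ and $\{u',v'\}$ are left zero subsemigroups.

Let $C$ be a tower of $S$; it is a band. We show that $\mathcal L$ is a congruence on $C$. Let $s\mathrel{\mathcal L}t$ be distinct elements of $C$, and let $x\in C$. If $x\ge_{\mathcal J}s$ in $C$, then $xs\mathrel{\mathcal L}s\mathrel{\mathcal L}t\mathrel{\mathcal L}xt$.

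Otherwise $x<_{\mathcal J}s$, so $xsx=x=xtx$. The idempotent $sxs$ is $\mathcal J$-equivalent to $x$ and strictly below $s$, so $x$ has smaller rank than $s$. If $x$ is empty, then $xs=xt$. If not, $x$ has a single value $k$, and $\{s,t\}$ is $\{u,v\}$ or $\{u',v'\}$. Both $ks$ and $kt$ are defined and lie in the domain of $x$. They could differ only if they were $2$ and $3$, which is excluded. So again $xs=xt$.

It follows that $C\in\mathbf{LZ}\circ\mathbf{BL}_2=\mathbf{BR}_3$, so $S\in\widehat{\mathbf{BR}_3}$. By Lemma 2 and Proposition 4, $S\in\mathbf{BR}_3^{\mathbf S}$.

Now suppose that $\mathbf{BR}_3^{\mathbf S}=\mathbf Z\circ\mathbf{BL}_2^{\mathbf S}$, and take a witness $(\alpha,\beta)$ for $S$. Lift $\{u,v\}$ and $\{u',v'\}$ to left zero semigroups. The morphism $\beta$ is constant on each lift.

Let $c\in S$ have domain $\{4,5\}$ and value $1$. Then $cuu'$ and $cvv'$ form a two-element right zero semigroup. They have preimages with the same image under $\beta$. Taking $\omega$-powers puts these preimages in one fibre, so $\mathbf{RZ}\subseteq\mathbf Z$.

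By (F2), also $\mathbf{LZ}\subseteq\mathbf Z$. Hence $\mathbf B=\mathbf{RB}\circ\mathbf{SL}\subseteq\mathbf{BR}_3^{\mathbf S}$. This contradicts the known fact that $\mathbf{BR}_3\ne\mathbf B$. ∎

## 8. Proof of Theorem D

Let $x,y,z$ be idempotents in a member of $\mathbf{DS}$, with $z\le_{\mathcal J}x,y$. For $s,t$ in the subsemigroup generated by $x$ and $y$, write $s/t=(zsz)(ztz)^{-1}$. By (F4), this is an element of the maximal subgroup at $z$. Put
$$a=x/(xyx)^\omega,\qquad b=y/(yxy)^\omega,$$
$$c=(xy)/(xy)^{\omega+1},\qquad d=(yx)/(yx)^{\omega+1},$$
and set $a'=ac^{-1}d^{-1}$ and $b'=bc^{-1}d^{-1}$.

Define $\mathbf V_1,\mathbf V_2\subseteq\mathbf{DS}$ by the commutator laws
$$\mathbf V_1:\ [a',b']=1,\qquad\qquad\mathbf V_2:\ [a',b']=[c,d].$$
These are pseudoidentities: put $x=x_1^\omega$, $y=x_2^\omega$ and $z=(x_3xyx_4)^\omega$. In $\mathbf{CR}$ we have $c=d=1$, so both laws reduce to $[a,b]=1$. Hence $\mathbf V_1\cap\mathbf{CR}=\mathbf V_2\cap\mathbf{CR}$.

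Let $U=\{p,q,pq,qp,0\}$, where $p^2=p$, $q^2=q$ and $pqp=qpq=0$. Let $G=Q_8\times Q_8$, where $Q_8=\langle i,j\rangle$ is the quaternion group. Define
$$f(p)=(i,ji),\qquad f(q)=(j,ji),\qquad f(pq)=(1,i),\qquad f(qp)=(1,j),$$
and $f(0)=f(1)=1$. We evaluate the two commutators in $S=\Sigma(U,G,f)$.

If $x\le_{\mathcal J}y$, then $a=c=d=1$, so both commutators are trivial. The case $y\le_{\mathcal J}x$ is symmetric. Otherwise $\{x,y\}=\{p,q\}$. If $z=0$, its maximal subgroup is trivial.

So let $z=(u,g,v)$. Identify its maximal subgroup with $G$ by $(u,h,v)\mapsto g^{-1}h$. Then
$$a=f(vxu),\qquad b=f(vyu),\qquad c=f(vxyu),\qquad d=f(vyxu).$$
Unless $u=v=1$, one of the following holds:

- $v=vy$, so $c=1$ and $a=d$;
- $v=vx$, so $d=1$ and $b=c$;
- $u=yu$, so $d=1$ and $a=c$;
- $u=xu$, so $c=1$ and $b=d$.

In each case both commutators are trivial. If $u=v=1$, then for either order of $p$ and $q$ we get
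$$[a',b']=(-1,1),\qquad[c,d]=(1,-1).$$

Reducing the group coordinate of $S$ modulo $\langle(-1,1)\rangle$ therefore gives a member of $\mathbf V_1$. Reducing it modulo $\langle(-1,-1)\rangle$ gives a member of $\mathbf V_2$. These two normal subgroups intersect trivially, so $S\in\mathbf V_1\vee\mathbf V_2$.

The first coordinate $\bar f$ of $f$ factors through the semilattice $\bar U=\{p,q,0\}$, obtained by collapsing $\{pq,qp,0\}$. So $S$ maps onto the completely regular semigroup $\Sigma(\bar U,Q_8,\bar f)$. There, the choice $x=p$, $y=q$, $z=(1,1,1)$ gives $[a,b]=[i,j]\ne1$. This quotient lies in $(\mathbf V_1\vee\mathbf V_2)\cap\mathbf{CR}$ but not in $\mathbf V_1$. ∎
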